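\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[De Bruijn--Newman constants of derivatives]{De Bruijn--Newman constants of derivatives of the Riemann $\Xi$-function via a law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

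\begin{abstract}
Ki, Kim, and Lee [\textit{Adv. Math.}, 222:281--306, 2009] showed that the de Bruijn--Newman constants $\Lambda_m$ of the derivatives $\Xi^{(m)}$ of the Riemann $\Xi$-function form a non-increasing sequence whose limit is at most $0$. Their theorem gives neither the value of the limit nor a rate. We prove that $0\leq\Lambda_m\leq(\frac18+o(1))/m$. More precisely, $\limsup m\Lambda_m\leq\frac12(\Theta-\frac12)^2$, where $\Theta$ is the limit superior of the real parts of the nontrivial zeros of $\zeta$. Equality holds under the Lindel\"of hypothesis, and the corresponding equality for the Davenport--Heilbronn function holds unconditionally. Along the way, we show that a heat flow of duration $O(1/m)$ makes the zeros of $\Xi^{(m)}$ real, simple, and asymptotically perfectly spaced, uniformly on the whole line. The main tool is a law of large numbers for simultaneous differentiation and heat flow, analogous to the finite free law of large numbers of Campbell, O'Rourke, and Renfrew.
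\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical operations push the zeros of a real entire function toward the real axis. One is differentiation, whose effect is described by the theorems of Gauss--Lucas and Jensen. The other is the backward heat flow $e^{-tD^2}$, where $D=\frac{d}{dz}$, studied by de Bruijn \cite{dB}. Both are driven by the field
\begin{equation}\label{eq:field}
	\frac{f'(z)}{f(z)}=\text{const}+\sum_j\left(\frac{1}{z-z_j}+\frac1{z_j}\right)
\end{equation}
of the zeros $z_j$, but they respond to it in opposite ways. Differentiation moves a zero by an amount inversely proportional to the field, while the heat flow moves it by an amount proportional to the field. The zeros of the Riemann $\Xi$-function grow denser with their height. Differentiation is therefore effective on the low zeros, and the heat flow on the high ones. In this paper we determine how much of the two together is needed to make every zero real.

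\subsection{The de Bruijn--Newman constants of the derivatives}
Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(z)=\xi(\frac12+iz)$. For a real transcendental entire function $f$ of order less than $2$ and an integer $m\geq0$, set
\begin{equation}
	\lambda_m(f):=\inf\left\{t\in\R:\ e^{-tD^2}f^{(m)}\text{ has only real zeros}\right\},
\end{equation}
and write $\Lambda_m:=4\lambda_m(\Xi)$. The factor $4$ is the customary normalization, under which $\Lambda_0$ is the de Bruijn--Newman constant. The inequality $\Lambda_m\leq 0$ says that all zeros of $\xi^{(m)}$ lie on the critical line.

De Bruijn \cite{dB} proved $\Lambda_0\leq\frac12$. Newman \cite{Newman} proved $\Lambda_0>-\infty$ and conjectured $\Lambda_0\geq0$. This conjecture was established by Rodgers and Tao \cite{RT}, and Dobner \cite{Dobner} gave a second proof. The method of \cite{Polymath} and the computations of \cite{PT} give $\Lambda_0\leq0.2$. A recent preprint \cite{HB} obtains $\Lambda_0\leq0.13963$ from the zero-free half-plane $\Re s>7/8$ announced in \cite{OpenAI}.

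The constants of the derivatives were introduced by Ki, Kim, and Lee \cite{KKL}, who proved
\begin{equation}\label{eq:KKL}
	\Lambda_0\geq\Lambda_1\geq\Lambda_2\geq\cdots,\qquad \lim_{m\to\infty}\Lambda_m\leq0.
\end{equation}
We know of no later improvement of \eqref{eq:KKL}. It leaves the following problem, whose first part is Newman's conjecture for all derivatives.

\begin{problem}\label{prob}
	Is $\Lambda_m\geq0$ for every $m$? If so, how fast does $\Lambda_m$ tend to $0$?
\end{problem}

We answer the first question affirmatively. For the second we prove an upper bound of order $1/m$, and show that its constant is exact under a weak form of the Lindel\"of hypothesis.

\subsection{Differentiation and heat flow as a translation}
Our approach has a parallel in the work of Campbell, O'Rourke, and Renfrew \cite{COR} on the Cosine Universality conjecture of Farmer and Rhoades \cite{FR}. Their finite free law of large numbers says that when the second moment of the roots is not too large, repeated differentiation retains only the first cumulant. Convergence to cosine is then deduced from this law. A similar principle applies to the reciprocal zeros in \eqref{eq:field}. Above the zeros of $\Xi$, their first power sum is close to $-i\omega$, where $\omega$ is half the logarithm of the height, and their higher power sums are comparatively small.

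Here is the heuristic. Let $\varphi(w)=w^me^{-tw^2}$, and suppose that $f(z)=e^{-i\omega z}k(z)$ with $k$ slowly varying. Keep only the linear term in the expansion of $\log\varphi$ about $-i\omega$. This gives
\begin{equation}\label{eq:heuristic}
	\varphi(D)f(z)\approx\varphi(-i\omega)e^{-i\omega z}k(z+ia),\qquad a=\frac1i\frac{\varphi'}{\varphi}(-i\omega)=\frac m\omega+2t\omega.
\end{equation}
The logarithmic derivative of the symbol is the generating function of finite free cumulants (see \cite[Section 3]{COR}), and the contributions of the two operators add. Thus $\varphi(D)$ should translate the upper zeros downward by $a$. The unknown density $\omega$ can now be eliminated, since
\begin{equation}
	\frac m\omega+2t\omega\geq2\sqrt{2mt}.
\end{equation}
A strip of half-width $\Delta$ should therefore collapse at every height once $t>\Delta^2/(8m)$. Theorem \ref{thm:LLN} makes this precise.

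Section \ref{sec:results} contains the statements, and Section \ref{sec:background} the required background. The results on zeros are deduced from the law of large numbers in Section \ref{sec:zeros}, and the law itself is proved in Section \ref{sec:LLN}. Section \ref{sec:newman} proves that $\Lambda_m\geq0$, and Section \ref{sec:examples} gives examples.

\subsection{Notation}
We use $O(\cdot)$, $o(\cdot)$, and $\sim$ as the relevant index tends to infinity. The letter $C$ denotes a positive constant that may change from line to line and may depend on $f$ and on the fixed parameters. An entire function is \emph{real} if it is real on $\R$.

\section{Main results}\label{sec:results}

\subsection{Results on de Bruijn--Newman constants}\label{sec:results1}
Define
\begin{equation}
	\Theta:=\limsup_{\xi(\rho)=0,\ |\rho|\to\infty}\Re\rho\in[\tfrac12,1].
\end{equation}
Let $\mu(\sigma)$ be the infimum of the $\theta$ for which $\zeta(\sigma+ix)=O(|x|^{\theta})$ as $|x|\to\infty$. The Lindel\"of hypothesis states that $\mu(\frac12)=0$.

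\begin{theorem}\label{thm:xi}
	The following statements hold.
	\begin{enumerate}[label=(\alph*)]
		\item $\Lambda_m\geq0$ for every $m\geq0$.
		\item We have
		\begin{equation}\label{eq:main}
			\limsup_{m\to\infty}m\Lambda_m\leq\frac12\left(\Theta-\frac12\right)^2\leq\frac18.
		\end{equation}
		\item The first inequality in \eqref{eq:main} is an equality if $\Theta=\frac12$, or if $\mu(\sigma)=0$ for some $\sigma<\Theta$. In particular, it is an equality under the Lindel\"of hypothesis.
	\end{enumerate}
\end{theorem}

The half-plane announced in \cite{OpenAI} would lower $\frac18$ to $\frac9{128}$. None of our proofs uses it. Since $\Theta=\frac12$ implies the Lindel\"of hypothesis (by Backlund's criterion \cite[Section 13.5]{Titchmarsh}), we also obtain an unconditional equivalence.

\begin{corollary}
	We have $\Theta=\frac12$ if and only if the Lindel\"of hypothesis holds and $\Lambda_m=o(1/m)$.
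\end{corollary}

Parts (b) and (c) of Theorem \ref{thm:xi} are cases of results for a general class of functions.

\begin{assumption}\label{assump}
	The function $f$ is real entire of order less than $2$, and there are $c,h_0>0$ such that
	\begin{equation}\label{eq:assump}
		\frac{f'(z)}{f(z)}=-i(c+o(1))\log|z|
	\end{equation}
	uniformly as $|z|\to\infty$ in the half-plane $\Im z\geq h_0$.
\end{assumption}

Such an $f$ has infinitely many zeros, and only finitely many of them lie in that half-plane. We put
\begin{equation}
	\Delta:=\limsup_{f(z)=0,\ |z|\to\infty}\Im z\in[0,h_0].
\end{equation}
For a fixed $\kappa>0$, we write throughout
\begin{equation}\label{eq:Fm}
	t=t_m:=\frac{\kappa^2}{8m},\qquad F_m:=e^{-t_mD^2}f^{(m)}.
\end{equation}

\begin{theorem}[Real and perfectly spaced zeros]\label{thm:upper}
	Let $f$ satisfy Assumption \ref{assump} and let $\kappa>\Delta$. For all large $m$, every zero of $F_m$ is real and simple. Consecutive zeros $x<x'$ satisfy
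	\begin{equation}
		x'-x=(1+o(1))\frac{\pi}{c\log(|x|+m)}
	\end{equation}
	as $m\to\infty$, uniformly in $x$. In particular, $\limsup m\lambda_m(f)\leq\Delta^2/8$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
	Let $f$ satisfy Assumption \ref{assump} with $\Delta>0$. Suppose there is $h<\Delta$ such that, for each fixed $y\in(h,\Delta)$,
	\begin{equation}\label{eq:lindelof}
		\log|f(x+iy)|\leq\log|f(x+ih_0)|-\bigl(c(h_0-y)+o(1)\bigr)\log|x|
	\end{equation}
	as $|x|\to\infty$. Then $\limsup m\lambda_m(f)=\Delta^2/8$. This is a true limit if $f$ has zeros $x_n+iy_n$ with $|x_n|\to\infty$, $y_n\to\Delta$, and $\log|x_{n+1}|\sim\log|x_n|$.
\end{theorem}

\begin{remark}
	Each of the two operators has been studied separately. Kim \cite{Kim} showed that the zeros of $\Xi^{(m)}$ with $|\Re z|\leq m^{1-\eps}$ are real for large $m$; see \cite[Theorem 2]{KL}. Ki \cite{Ki} proved that rescaled derivatives converge to cosine near the origin, and Conrey \cite{Conrey} proved that the proportion of real zeros tends to one. For the heat flow, all but finitely many zeros of $e^{-tD^2}\Xi$ are real \cite{KKL}, and this holds beyond height $\exp(C/t)$ \cite{Polymath}. These two ranges of heights meet only when $t$ is of order at least $1/\log m$. Farmer \cite{Farmer} compares the two operators informally, and the shift $2t\omega$ in \eqref{eq:heuristic} is visible in the approximations of \cite{Polymath,Dobner}.
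\end{remark}

\subsection{A law of large numbers for differentiation and heat flow}\label{sec:results2}
In the next theorem, $m$ may run through any sequence of integers tending to infinity. There is no restriction on the size of $x_m$.

\begin{theorem}[Law of large numbers]\label{thm:LLN}
	Let $f$ satisfy Assumption \ref{assump} and fix $\kappa>0$. Let $z_m=x_m+iy_m$, where $y_m\geq0$ is bounded and $\liminf y_m>\Delta-\kappa$. Put
	\begin{equation}
		\omega=c\log(|x_m|+m),\qquad a=\frac m\omega+2t\omega.
	\end{equation}
	There are numbers $A_m\neq0$, with
	\begin{equation}\label{eq:size}
		\log|A_m|=\log|f(z_m+ia)|+m\log\omega-m-t\omega^2+o(\omega a),
	\end{equation}
	for which the following hold uniformly for $u$ in compact subsets of $\C$.
	\begin{enumerate}[label=(\roman*)]
		\item If $\omega y_m\to\infty$, then $F_m(z_m+u/\omega)=A_m\left(e^{-iu}+o(1)\right)$.
		\item If $y_m=0$, then $F_m(x_m+u/\omega)=2|A_m|\left(\cos(u-\arg A_m)+o(1)\right)$.
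	\end{enumerate}
\end{theorem}

\begin{remark}
	The law of large numbers in \cite{COR} is proved from moment-cumulant formulas, and concerns real-rooted polynomials and a fixed number of coefficients. We need uniformity in $x_m$ and must allow non-real zeros, so we use a contour integral instead. Saddle point arguments for related problems appear in \cite{PS,GK,COR}, and Campbell and Jalowy \cite{CJ} combine them with the $R$-transform for operators $\varphi(D)$. The feature specific to our setting is that the contour crosses the strip containing the zeros. We handle this by letting the radius in Cauchy's formula vary with the heat variable, which is what produces the sharp constant.
\end{remark}

\subsection{A note on the hypothesis in Theorem \ref{thm:xi}(c)}
We do not prove equality in \eqref{eq:main} unconditionally. In the model $\cos(\omega z)+\cosh(\omega\Delta)$, all zeros have imaginary part $\pm\Delta$, yet a single derivative makes them real. Condition \eqref{eq:lindelof} excludes local behavior of this kind, and we cannot exclude it for $\zeta$ without a hypothesis. Our results also give no new upper bound for $\Lambda_0$.

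\section{Background on the heat flow and saddle points}\label{sec:background}

The operators $e^{-tD^2}$, $t\in\R$, form a group acting on entire functions of order less than $2$, and they commute with $D$. For $t>0$ and any $p_0\in\R$,
\begin{align}
	e^{-tD^2}f(z)&=\frac1{\sqrt{4\pi t}}\int_\R f(z+p_0+iv)\,e^{(p_0+iv)^2/4t}\,dv,\label{eq:backward}\\
	e^{tD^2}f(z)&=\frac1{\sqrt{4\pi t}}\int_{\Im p=p_0} f(z+p)\,e^{-p^2/4t}\,dp.\label{eq:forward}
\end{align}
We use the following classical facts.

\begin{proposition}\label{prop:classical}
	Let $f$ be a real transcendental entire function of order less than $2$, all of whose zeros $z_j$ lie in the strip $|\Im z|\leq B$.
	\begin{enumerate}[label=(\alph*)]
		\item The zeros of $f'$, and those of $e^{-tD^2}f$ for $t\geq0$, lie in the same strip.
		\item $\Im\,(f'/f)(z)=\sum_j\Im\,(z-z_j)^{-1}$.
	\end{enumerate}
\end{proposition}

Part (b) follows from the Hadamard factorization. Part (a) is the Gauss--Lucas theorem together with de Bruijn's theorem \cite{dB}; see \cite{KKL} for entire functions. Taking $B=0$ in (a) shows that $e^{-tD^2}f^{(m)}$ has only real zeros whenever $t>\lambda_m(f)$. If $B=0$, then (b) shows that $\Im(f'/f)\leq0$ in the upper half-plane, so $|f(x+iy)|$ is non-decreasing in $y\geq0$.

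Our first lemma extends the asymptotics of the field down to the zeros.

\begin{lemma}\label{lem:extend}
	If $f$ satisfies Assumption \ref{assump}, then \eqref{eq:assump} holds uniformly in $\Im z\geq h$ for every $h>\Delta$.
\end{lemma}

\begin{proof}
	Fix $h_1\in(\Delta,h)$. Only finitely many zeros lie above the line $\Im z=h_1$. By Proposition \ref{prop:classical}(b), $\Im(f'/f)(z)\leq1$ when $\Im z>h_1$ and $|z|$ is large. Hence, as $|x|\to\infty$, the functions $u\mapsto(f'/f)(x+u)/\log|x|$ form a normal family on each bounded domain in $\Im u>h_1$. They converge to $-ic$ where $\Im u>h_0$. By Vitali's theorem they converge to $-ic$ locally uniformly in $\Im u>h_1$.
\end{proof}

Inside the strip we will use only an upper bound.

\begin{lemma}\label{lem:strip}
	Let $f$ be real entire of order less than $2$. Let $x,M\in\R$ and $H,a,\eta>0$, and suppose that
	\begin{equation}\label{eq:strip hyp}
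		\log|f(x+u+iH)|\leq M+\eta\,(a^2+u^2)\qquad\text{for all }u\in\R.
	\end{equation}
	Then $\log|f(P)|\leq M+\eta\left(a^2+H^2+(\Re P-x)^2\right)$ for $|\Im P|\leq H$.
\end{lemma}

\begin{proof}
	The function $f(P)e^{-\eta(P-x)^2}$ tends to $0$ at both ends of the strip. Since $f$ is real, its modulus on both boundary lines is at most $e^{M+\eta(a^2+H^2)}$. Apply the maximum principle.
\end{proof}

\begin{remark}\label{rem:far}
	Suppose $H$ is fixed, $|x|\to\infty$, $\eta$ is bounded below, and $M\geq-C|x|\log|x|$. Then \eqref{eq:strip hyp} holds automatically for $|u|\geq|x|/2$, because $f$ has order less than $2$. Under Assumption \ref{assump}, integrating \eqref{eq:assump} shows that $\log|f(x+ih)|\geq-C|x|\log|x|$ for each fixed $h>\Delta$, and also for $h=h_0$.
\end{remark}

Finally, we record the usual saddle point method in a convenient form.

\begin{lemma}\label{lem:saddle}
	Let $\omega_n\to\infty$, and let $\phi_n$ be holomorphic in a fixed neighborhood of a compact segment $\Gamma$, with $\phi_n/\omega_n\to\phi$ uniformly there. Suppose that $\Re\phi$ attains its maximum on $\Gamma$ only at an interior point $p_0$, that $\phi'(p_0)=0$, and that the second derivative of $\Re\phi$ along $\Gamma$ is negative at $p_0$. Then
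	\[
		\log\left|\int_\Gamma e^{\phi_n(p)}\,dp\right|=\omega_n\Re\phi(p_0)+o(\omega_n).
	\]
\end{lemma}

\begin{proof}
	By Hurwitz's theorem, $\phi_n$ has a critical point $p_n\to p_0$. Translate $\Gamma$ by $p_n-p_0$. The two connecting segments contribute exponentially less than $e^{\phi_n(p_n)}$. On the translated segment, Laplace's method gives $e^{\phi_n(p_n)}\omega_n^{-1/2}$ times a factor with a nonzero limit.
\end{proof}

\section{Proofs of the theorems in Section \ref{sec:results1}}\label{sec:zeros}

In this section we assume Theorem \ref{thm:LLN}.

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
	By Proposition \ref{prop:classical}(a), the zeros of all the $F_m$ lie in one fixed strip. Suppose that for infinitely many $m$ the function $F_m$ has a zero $z_m=x_m+iy_m$, $y_m\geq0$, which is non-real or multiple. Theorem \ref{thm:LLN} applies because $\kappa>\Delta$.

	If $\omega y_m\to\infty$ along a subsequence, then part (i) gives $F_m(z_m)\neq0$, a contradiction. So we may assume that $\omega y_m\to\ell<\infty$. Apply part (ii) at the points $x_m$. Along a further subsequence,
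	\[
		\frac{F_m(x_m+u/\omega)}{2|A_m|}\longrightarrow\cos(u-\theta)
	\]
	locally uniformly, for some $\theta\in\R$. The left side vanishes at $u=\pm i\omega y_m$, and the limit has only real zeros, so $\ell=0$. Thus two zeros, counted with multiplicity, tend to $0$. This contradicts Hurwitz's theorem, since the zeros of cosine are simple.

	Now let $x_m$ be any zero of $F_m$. Every subsequential limit in part (ii) is then $\pm\sin u$, so the next zero is $x_m+(\pi+o(1))/\omega$. As the sequence $x_m$ was arbitrary, the estimate is uniform. Finally, $\lambda_m(f)\leq\kappa^2/(8m)$ for all large $m$, and $\kappa>\Delta$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
We will run the translation \eqref{eq:heuristic} in reverse.

\begin{proof}
	Fix $\kappa\in(0,\Delta)$. Take zeros $z=x+iy$ of $f$ with $|x|\to\infty$ and $y\to\Delta$, and integers $m\sim\frac{\kappa c}2\log|x|$. We claim that $F_m$ eventually has a non-real zero. Then $\lambda_m(f)\geq\kappa^2/(8m)$ for these $m$. Together with Theorem \ref{thm:upper}, this proves the first assertion. Under the additional hypothesis on the zeros, every large $m$ can be paired with such a zero, which proves the second.

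	Suppose instead that $F=F_m$ has only real zeros along a subsequence. With $\omega=c\log(|x|+m)$, both $m/\omega$ and $2t\omega$ tend to $\kappa/2$. Put
	\[
		M(Y):=\log|f(x+ih_0)|+\omega(Y-h_0).
	\]

	\emph{Step 1: the size of $F$.} By Theorem \ref{thm:LLN}(i), $(F'/F)(x+u)/\omega\to-i$ for each $u$ with $\Im u>\Delta$. Since $\Im(F'/F)\leq0$ in the upper half-plane, Vitali's theorem shows that this convergence is locally uniform in $\Im u>0$. We evaluate \eqref{eq:size} at $x+ih_0$, using $\log|f(x+ih_0+ia)|=M(h_0)+\omega a+o(\omega)$ and $\omega a=m+2t\omega^2$. Integrating $F'/F$ from that point gives
	\begin{equation}\label{eq:F size}
		\log|F(x+u)|=M(\Im u)+m\log\omega+t\omega^2+o(\omega),
	\end{equation}
	locally uniformly in $\Im u>0$.

	We also need a bound far from $x$. Fix $Y_0>\Delta$. Theorem \ref{thm:LLN}(i) applies to every sequence of real parts, so
	\[
		\frac{F'}{F}(x'+iY_0)=-i(c+o(1))\log(|x'|+m)
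	\]
	uniformly in $x'\in\R$. Since $|F|$ is non-decreasing on vertical lines, it follows that
	\begin{equation}\label{eq:F tail}
		\log|F(x+v+iY)|\leq\log|F(x+iY_0)|+o(1)\left(\omega|v|+v^2\right)
	\end{equation}
	uniformly for $v\in\R$ and $0\leq Y\leq Y_0$.

	\emph{Step 2: undoing the heat flow.} Let $G=f^{(m)}=e^{tD^2}F$, and let $u$ lie in a compact subset of $\Im u>\kappa/2$. We use \eqref{eq:forward} on the line $\Im p=-\kappa/2$. By Step 1,
	\[
		\frac1\omega\left(\log\frac{F(x+u+p)}{F(x+u)}-\frac{p^2}{4t}\right)\longrightarrow-ip-\frac{p^2}\kappa
	\]
	locally uniformly near this line. At $p=v-i\kappa/2$ the limit equals $-\kappa/4-v^2/\kappa$. By \eqref{eq:F size} and \eqref{eq:F tail}, the range $|v|\geq K$ contributes at most $|F(x+u)|e^{-\kappa\omega}$ if $K$ is a large constant. Apply Lemma \ref{lem:saddle} to the range $|v|\leq K$. As $t\omega^2\sim\kappa\omega/4$, we obtain
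	\begin{equation}\label{eq:G size}
		\log|G(x+u)|=M(\Im u)+m\log\omega+o(\omega),
	\end{equation}
	locally uniformly in $\Im u>\kappa/2$. In particular $G(x+u)$ is eventually zero-free on each compact subset of this half-plane, and $(G'/G)(x+u)/\omega\to-i$ locally uniformly there.

	\emph{Step 3: undoing the derivatives.} Fix $h_1$ with $\max(\kappa,h)<h_1<\Delta$. Put $d=\Delta-h_1$ and $z_0=x+i(h_1-\kappa/2)$. Taylor's formula gives
	\begin{equation}\label{eq:Taylor}
		f(z)=\sum_{k<m}\frac{f^{(k)}(z_0)}{k!}(z-z_0)^k+\frac1{(m-1)!}\int_{z_0}^zG(P)(z-P)^{m-1}\,dP.
	\end{equation}
	The path lies in a compact part of the region of Step 2, because $h_1-\kappa/2>\kappa/2$. Write $P=z-iv$, so that $v$ runs from $0$ to $\kappa/2+d+o(1)$. The exponent of $G(z-iv)v^{m-1}/G(z)$, divided by $\omega$, tends to $-v+\frac\kappa2\log v$. This function has a nondegenerate maximum at the interior point $v=\kappa/2$. Small neighborhoods of the two endpoints are negligible by \eqref{eq:G size}, and Lemma \ref{lem:saddle} applies to the rest. By \eqref{eq:G size} and Stirling's formula, the last term of \eqref{eq:Taylor} has modulus
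	\begin{equation}\label{eq:main term}
		\exp\left(M(\Delta)+o(\omega)\right).
	\end{equation}

	It remains to bound the sum. By \eqref{eq:lindelof}, and by \eqref{eq:assump} on the line $\Im P=h_0$,
	\[
		\log|f(x+v+ih_1)|\leq M(h_1)+o(\omega)(1+v^2)\qquad\text{for }|v|\leq|x|/2.
	\]
	Lemma \ref{lem:strip} and Remark \ref{rem:far} now give $\log|f|\leq M(h_1)+o(\omega)$ on the disk $|P-z_0|\leq\kappa/2$. By Cauchy's estimates, the sum in \eqref{eq:Taylor} is at most
	\[
		m\,e^{M(h_1)+o(\omega)}\left(1+\frac{2d}\kappa+o(1)\right)^m
		=\exp\left(M(\Delta)-\omega\left[d-\frac\kappa2\log\left(1+\frac{2d}\kappa\right)\right]+o(\omega)\right).
	\]
	The bracket is positive, so the sum is exponentially smaller than \eqref{eq:main term}. Hence $f(z)\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:xi}}

\begin{proof}
	Part (a) is proved in Section \ref{sec:newman}. By the functional equation, $\Xi(z)=\xi(s)$ with $s=\frac12-iz$. If $\Im z\geq2$, then $\Re s\geq\frac52$, and $\zeta'/\zeta$ is bounded there. Stirling's formula gives
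	\[
		\frac{\Xi'(z)}{\Xi(z)}=-\frac i2\log|z|+O(1).
	\]
	So $\Xi$ satisfies Assumption \ref{assump} with $c=\frac12$ and $h_0=2$, and $\Delta=\Theta-\frac12$. Since $\Lambda_m=4\lambda_m(\Xi)$, part (b) follows from Theorem \ref{thm:upper}.

	If $\Theta=\frac12$, then (c) follows from (a) and (b). Otherwise, for fixed $y\in(0,2)$, Stirling's formula gives
	\[
		\left|\frac{\Xi(x+iy)}{\Xi(x+2i)}\right|\leq C|x|^{-(2-y)/2}\left|\zeta(\tfrac12+y-ix)\right|
	\]
	for large $|x|$. The function $\mu$ is non-negative and non-increasing. Thus $\mu(\sigma)=0$ implies \eqref{eq:lindelof} with $h=\sigma-\frac12$, and Theorem \ref{thm:lower} applies.
\end{proof}

\section{Proof of the theorem in Section \ref{sec:results2}}\label{sec:LLN}

We drop the index from $z_m$, $x_m$, $y_m$, and write $g=f'/f$. Put
\begin{equation}\label{eq:rb}
	r=\frac m\omega,\qquad b=2t\omega.
\end{equation}
Then $a=r+b$, $rb=\kappa^2/4$, $a\geq\kappa$, $\omega a\geq m$, and $\frac1{4t}=\frac\omega{2b}$.

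It suffices to argue along subsequences. We may therefore assume that $y$ converges and that one of the following cases holds.

\emph{Case I: $a\to\infty$.} Put $H=a/4$ and $\Omega=\{\Im P\geq a/8\}$.

\emph{Case II: $r$ and $b$ converge to positive limits.} Then $\omega$ is comparable to $m$, so $|x|\to\infty$. Fix constants with $\Delta<H'<H<\kappa+\lim y$, and put
\[
	\Omega=\{\Im P\geq H',\ |\Re P-x|\leq|x|/2\}.
\]

In both cases $\Omega$ is convex, $H=O(a)$, $\Im P\geq a/C$ on $\Omega$, and $\inf_\Omega|P|\to\infty$. Moreover, for some fixed $\delta>0$, the disk of radius $2\delta a$ about $z+ia$ lies in $\Omega\cap\{\Im P>H\}$.

\subsection{The field and the saddle point}

\begin{lemma}\label{lem:field}
	There is a sequence $\eps\to0$, with $\eps\omega\geq1$, such that
	\begin{equation}\label{eq:g estimate}
		|g(P)+i\omega|\leq\eps\omega\left(1+\frac{|P-x|}a\right)\qquad\text{for }P\in\Omega.
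	\end{equation}
	Moreover, uniformly for $|\Im P|\leq H+O(1/\omega)$ and $\Re P-x=O(a)$,
	\begin{equation}\label{eq:flat}
		\log|f(P)|\leq\log|f(z+ia)|-\omega(y+a-H)+o(\omega a).
	\end{equation}
\end{lemma}

\begin{proof}
	We have $m/\omega\leq a\leq m+\kappa^2\omega$, and hence $c\log(|x|+a)\sim\omega$. For $P\in\Omega$ we have $|P|\geq a/C$. It follows that each of $|P|$ and $|x|+a$ is at most $C(1+|P-x|/a)$ times the other. Therefore
	\[
		\bigl|\log|P|-\log(|x|+a)\bigr|\leq C+\frac{|P-x|}a,
	\]
	and \eqref{eq:g estimate} follows from Lemma \ref{lem:extend}.

	Integrating $\Re g$ along the line $\Im P=H$ gives \eqref{eq:strip hyp} with $M=\log|f(x+iH)|$ and $\eta=C\eps\omega/a$. In Case II we use Remark \ref{rem:far} for $|u|\geq|x|/2$. Lemma \ref{lem:strip} then gives $\log|f(P)|\leq M+o(\omega a)$ for $|\Im P|\leq H$ and $\Re P-x=O(a)$. By \eqref{eq:g estimate}, widening the strip by $O(1/\omega)$ costs only $O(1)$. Finally, integrating \eqref{eq:g estimate} from $x+iH$ to $z+ia$ gives
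	\[
		M=\log|f(z+ia)|-\omega(y+a-H)+o(\omega a).\qedhere
	\]
\end{proof}

Consider the map $\gamma\mapsto g(z-2t\gamma+m/\gamma)$ on the disk $|\gamma+i\omega|\leq\delta'\omega$, where $\delta'>0$ is a small constant. The argument of $g$ is $z+ia+O(\delta'a)$. By \eqref{eq:g estimate}, the map sends this disk into the disk $|\gamma+i\omega|\leq C\eps\omega$. It therefore has a fixed point $g_*=-i\omega(1+O(\eps))$. Set
\begin{equation}
	p_*=-2tg_*,\qquad w_*=\frac m{g_*},\qquad P_*=z+p_*+w_*.
\end{equation}
Then $g(P_*)=g_*$, $p_*=ib(1+O(\eps))$, $w_*=ir(1+O(\eps))$, and $P_*=z+ia+O(\eps a)$. Define
\begin{equation}\label{eq:A}
	A:=\frac{m!}{\sqrt{2\pi m}}\,f(P_*)\,w_*^{-m}\,e^{p_*^2/4t}.
\end{equation}
Stirling's formula and \eqref{eq:g estimate} show that $A_m=A$ satisfies \eqref{eq:size}.

For $P_*+Q\in\Omega$, write
\[
	f(P_*+Q)=f(P_*)\,e^{g_*Q+R(Q)},\qquad R(0)=0.
\]
We have $|g(P_*+Q)-g_*|\leq C\eps\omega|Q|/a$. For $|Q|\geq\delta a$ this follows directly from \eqref{eq:g estimate}, and for $|Q|\leq\delta a$ it follows from \eqref{eq:g estimate} and Schwarz's lemma. Since $\Omega$ is convex,
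\begin{equation}\label{eq:R}
	|R(Q)|\leq C\eps\,\frac{\omega|Q|^2}a.
\end{equation}
This bound plays the role of the second moment condition in \cite{COR}.

\subsection{Proof of Theorem \ref{thm:LLN}}

\begin{proof}
	We use \eqref{eq:backward} with $p_0=\Re p_*$. For each $p=p_0+iv$, we express the $m$-th derivative by Cauchy's formula on a circle of radius
	\begin{equation}\label{eq:radius}
		\rho(v):=\max\left(|w_*|,\ H-|y+v|\right).
	\end{equation}
	With $P=z+p+w$, this gives
	\begin{equation}\label{eq:double}
		F_m\left(z+\frac u\omega\right)=\frac{m!}{2\pi\sqrt{4\pi t}}\int_\R\int_{|w|=\rho(v)}f\left(P+\frac u\omega\right)w^{-m}e^{p^2/4t}\,d(\arg w)\,dv.
	\end{equation}
	Split this as $I_++I_-+I_0$, according to whether $\Im P>H$, $\Im P<-H$, or $|\Im P|\leq H$. If $\rho(v)>|w_*|$, then the whole circle belongs to $I_0$. So in $I_\pm$ the radius is $|w_*|$, and $|\Re P-x|\leq2a$.

	\emph{The upper part.} Write $p=p_*+i\sigma$ and $w=w_*e^{i\theta}$, with $\sigma\in\R$ and $|\theta|\leq\pi$. Then $P=P_*+Q$, where $Q=i\sigma+w_*(e^{i\theta}-1)$. By the choice of $p_*$ and $w_*$,
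	\begin{equation}\label{eq:exponent}
		\frac{f(P)\,w^{-m}e^{p^2/4t}}{f(P_*)\,w_*^{-m}e^{p_*^2/4t}}=\exp\left(-\frac{\sigma^2}{4t}+m\left(e^{i\theta}-1-i\theta\right)+R(Q)\right).
	\end{equation}
	We have $\omega/a\leq\omega/b=1/(2t)$ and $\omega r^2/a\leq m$. Hence \eqref{eq:R} gives
	\begin{equation}\label{eq:R2}
		|R(Q)|\leq C\eps\,\frac{\omega|Q|^2}{a}\leq C\eps\left(\frac{\sigma^2}t+m\theta^2\right).
	\end{equation}
	Also, by \eqref{eq:g estimate}, the ratio $f(P+u/\omega)/f(P)$ is $O(e^{C|Q|/a})$, and it tends to $e^{-iu}$ when $Q=O(a)$.

	Substitute $\sigma=\sqrt t\,\sigma'$ and $\theta=\theta'/\sqrt m$. For fixed $(\sigma',\theta')$ we have $Q=o(a)$, so the domain of integration exhausts $\R^2$. The expression \eqref{eq:exponent} tends to $e^{-\sigma'^2/4-\theta'^2/2}$. It is dominated by a fixed Gaussian, by \eqref{eq:R2} and the inequality $1-\cos\theta\geq2\theta^2/\pi^2$. Dominated convergence gives
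	\begin{equation}\label{eq:Iplus}
		I_+=A\left(e^{-iu}+o(1)\right).
	\end{equation}

	\emph{The lower part.} If $y=0$, complex conjugation exchanges the domains of $I_+$ and $I_-$. Since $f$ is real, \eqref{eq:Iplus} gives
	\begin{equation}\label{eq:Iminus real}
		I_-=\overline A\left(e^{iu}+o(1)\right).
	\end{equation}
	In general, write $\overline p=p_*+i\sigma$ and $\overline w=w_*e^{i\theta}$. Then $\overline P=P_*+Q-2iy$ lies in $\Omega$, with $Q$ as before. As $|f(P)|=|f(\overline P)|$, the modulus of the left side of \eqref{eq:exponent} is now
	\[
		\exp\left(-\frac{\sigma^2}{4t}-m(1-\cos\theta)+\Re(-2iyg_*)+\Re R(Q-2iy)\right).
	\]
	Here $\Re(-2iyg_*)=-(2+o(1))\omega y$. Since $y=O(a)$, the bound \eqref{eq:R} gives
	\[
		|R(Q-2iy)|\leq C\eps\,\frac{\omega|Q|^2}a+C\eps\omega y.
	\]
	The domination used for $I_+$ therefore yields
	\begin{equation}\label{eq:Iminus}
		|I_-|\leq C|A|e^{-\omega y}.
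	\end{equation}

	\emph{The middle part.} In $I_0$ we have $v=O(a)$ and $\Re P-x=O(a)$, so \eqref{eq:flat} applies. Put $q=H-y$. Comparing with \eqref{eq:A} and using \eqref{eq:rb}, we find
	\begin{equation}\label{eq:I0}
		\frac{|I_0|}{|A|}\leq C\sqrt{\frac mt}\int_{|v|\leq Ca}e^{\omega E(v)+o(\omega a)}\,dv,
	\end{equation}
	where
	\[
		E(v):=q-r-\frac b2-r\log\frac\rho r-\frac{v^2}{2b},\qquad\rho=\max(r,H-|y+v|).
	\]
	Replacing $|w_*|$ by $r$ in the radius has changed the exponent only by $o(m)=o(\omega a)$.

	In Case I we have $q\leq a/4$, so $E(v)\leq a/4-r-b/2\leq-a/4$.

	In Case II we may replace $r$, $b$, $y$ by their limits, and then $q<\kappa$. We show that $E(v)<0$ for every $v$. Put $\beta=r/\rho\in(0,1]$. Since $\rho\geq H-|y+v|\geq q-|v|$,
	\begin{equation}\label{eq:Legendre}
		\frac{v^2}{2b}\geq\beta|v|-\frac{\beta^2b}2\geq\beta q-r-\frac{\beta^2b}2.
	\end{equation}
	Consequently,
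	\begin{equation}\label{eq:AMGM}
		E(v)\leq q(1-\beta)-\frac b2(1-\beta^2)+r\log\beta=-\int_\beta^1\left(\frac rs+bs-q\right)ds.
	\end{equation}
	The integrand is at least $2\sqrt{rb}-q=\kappa-q>0$, so $E(v)<0$ when $\beta<1$. When $\beta=1$, equality throughout \eqref{eq:Legendre} would force $|v|=b=q-r$. This is impossible because $q<\kappa\leq r+b$. So $E(v)<0$ in this case too. By continuity, $E$ is bounded above by a negative constant on the bounded range of $v$.

	In both cases $E(v)\leq-a/C$ on the range of integration. The right side of \eqref{eq:I0} is therefore $O(ma\,e^{-\omega a/C})$. This tends to $0$, since $\omega a\geq\max(m,a)$ for large $m$. Hence $I_0=o(|A|)$.

	Part (i) now follows from \eqref{eq:Iplus} and \eqref{eq:Iminus}, and part (ii) from \eqref{eq:Iplus} and \eqref{eq:Iminus real}. All the estimates are uniform for $u$ in compact sets.
\end{proof}

\section{Proof of Theorem \ref{thm:xi}(a)}\label{sec:newman}

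The argument in this section is Dobner's \cite{Dobner}, who treats $m=0$. The only additional observation is that a fixed number of derivatives does not change his limiting Dirichlet series. We give the details.

\begin{proof}
	Fix $m\geq0$ and $\tau>0$. We must show that $e^{\tau D^2}\Xi^{(m)}$ has a non-real zero. Write $\Xi(w)=\Psi(w)\zeta(\frac12-iw)$, so that $\Psi$ is the gamma factor. For large $x>0$, put $w_0=x+2i$ and $g_0=(\Psi'/\Psi)(w_0)$. By Stirling's formula,
	\[
		g_0=-\frac i2\log x+O(1),\qquad \Psi(w_0+v)=\Psi(w_0)\,e^{g_0v+S_x(v)}\quad(v\in\R).
	\]
	Here $S_x(v)\to0$ for each fixed $v$ as $x\to\infty$. Also $\Re S_x(v)\leq C|v|$, because $\Re(\Psi'/\Psi)$ is bounded on the line $\Im w=2$.

	Evaluate \eqref{eq:forward} at $z=w_0-2\tau g_0+u$, integrating over the line on which $z+p$ has imaginary part $2$. Completing the square gives
	\[
		e^{\tau D^2}\Xi(z)=\Psi(w_0)\,e^{g_0u-\tau g_0^2}\,Z_x(u),
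	\]
	where
	\[
		Z_x(u)=\frac1{\sqrt{4\pi\tau}}\int_\R e^{S_x(v)}\,\zeta\left(\tfrac52-ix-iv\right)e^{-(v-u)^2/4\tau}\,dv.
	\]
	By Dirichlet's approximation theorem, we can let $x\to\infty$ along a sequence on which $n^{ix}\to1$ for every positive integer $n$. By dominated convergence, $Z_x$ then tends locally uniformly to
	\[
		Z(u)=\sum_{n\geq1}n^{-5/2+iu}\,e^{-\tau\log^2n}.
	\]
	Differentiating $m$ times in $u$ and using $|g_0|\to\infty$, we obtain
	\begin{equation}\label{eq:Dobner}
		\frac{e^{\tau D^2}\Xi^{(m)}(w_0-2\tau g_0+u)}{\Psi(w_0)\,e^{g_0u-\tau g_0^2}\,g_0^m}=\left(1+\frac{1}{g_0}\frac{d}{du}\right)^mZ_x(u)\longrightarrow Z(u).
	\end{equation}

	The function $Z$ is entire and non-constant, and $|Z(u)|\leq\zeta(\frac52)e^{|u|^2/4\tau}$. If it had no zeros, it would be the exponential of a polynomial. Since $Z(iY)\to1$ as $Y\to+\infty$, that polynomial would be constant. So $Z$ has a zero. By \eqref{eq:Dobner} and Hurwitz's theorem, $e^{\tau D^2}\Xi^{(m)}$ has zeros with imaginary part $\tau\log x+O(1)$ for arbitrarily large $x$. Thus $\lambda_m(\Xi)\geq0$.
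\end{proof}

\section{Examples}\label{sec:examples}

Assumption \ref{assump} requires only a gamma factor and a Dirichlet series that tends to $1$ far to the right. For instance, let $\chi$ be a real primitive nonprincipal Dirichlet character, and let $f(z)$ be its completed $L$-function at $\frac12-iz$. Then $c=\frac12$, and Theorem \ref{thm:upper} gives $\lambda_m(f)\leq(\frac1{32}+o(1))/m$.

The next example shows unconditionally that the order $1/m$ and the constant in Theorem \ref{thm:upper} are attained. Let $L(s)$ be the Davenport--Heilbronn function \cite{DH}; see \cite[Section 10.25]{Titchmarsh}. This is a Dirichlet series with real coefficients of period $5$ and first coefficient $1$. The function
\[
	\left(\frac5\pi\right)^{s/2}\Gamma\left(\frac{s+1}2\right)L(s)
\]
is entire of order one and invariant under $s\mapsto1-s$. Let $f(z)$ be its value at $s=\frac12-iz$. Then $f$ satisfies Assumption \ref{assump} with $c=\frac12$ and any large $h_0$.

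It is known that $L$ has zeros in $\Re s>1$. Let $\sigma_*>1$ be the supremum of their real parts. In $\Re s>1$ the series is almost periodic. By Rouch\'e's theorem, for each $\eta>0$ every sufficiently long interval contains the ordinate of a zero with real part greater than $\sigma_*-\eta$. Hence $\Delta=\sigma_*-\frac12$, and the additional hypothesis in Theorem \ref{thm:lower} holds. Condition \eqref{eq:lindelof} holds with $h=\frac12$, because $L$ is bounded on each vertical line in $\Re s>1$. We conclude that
\[
	\lambda_m(f)\sim\frac{(\sigma_*-\frac12)^2}{8m}\qquad\text{as }m\to\infty.
\]

\end{document}
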